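\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\op{\operatorname{Op}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\begin{document}
\title{Treves Curves and the Gevrey Regularity of Subelliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an analytic second order operator which is subelliptic with gain $\delta$ is $G^s$ hypoelliptic for some $s<1/\delta$, provided its characteristic set contains no Treves curve. Nothing is assumed about the smoothness or the symplectic rank of that set. For operators losing one derivative the condition is also necessary, if the conclusion is to hold for all operators with comparable principal symbols.
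\end{abstract}

\section{Introduction}

A subelliptic estimate with gain $\delta$ for a second order analytic operator leads to hypoellipticity in the Gevrey classes $G^s$, $s\ge1/\delta$. For a sum of squares of step $r$ this is the theorem of Derridj and Zuily \cite{DZ}, with $\delta=1/r$, microlocalized in \cite{ABC}. For operators with double characteristics losing one derivative the threshold is $2$; see Kajitani--Wakabayashi \cite{KW} and Bove--Tartakoff \cite{BT}.

Below this threshold the geometry of the characteristic set $\Sigma$ matters. Suppose that $\Sigma$ is a manifold, that the principal symbol is transversally elliptic and that one derivative is lost. If $\Sigma$ is symplectic the operator is analytic hypoelliptic \cite{Tr,Ta}. If the symplectic form has constant rank on $\Sigma$ but is degenerate, singular solutions appear \cite{Me} and regularity propagates along the leaves; the case $1\le s<2$ is the first theorem of \cite{BT}. Sj\"ostrand \cite{Sj} also treats changes of rank, when a suitable Lipschitz deformation of phase space is available. Bove and Tartakoff point to such degenerate situations as the next ones to be studied.

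Treves \cite{Tr} conjectured that a curve in $\Sigma$ which is symplectically orthogonal to $\Sigma$ prevents analytic hypoellipticity. The absence of such curves does not ensure analyticity \cite{HH}. Neither does his later condition that all Poisson strata be symplectic, as Albano, Bove and Mughetti showed \cite{ABM}. They observe that their counterexample is still more regular than the Derridj--Zuily bound. Exponents below that bound are known for a number of families (see e.g.\ \cite{Ch1,BM}, and \cite{Ch2,BTr} for conjectures), but we know of no general theorem producing them from the geometry.

Here we prove such a theorem: \emph{in the absence of Treves curves the exponent $1/\delta$ can always be lowered}. The set $\Sigma$ may be singular, the rank may vary, and transversal ellipticity is not required. The statement follows from a maximum principle for $WF_s$, which extends the propagation theorem of \cite{BT} to arbitrary analytic geometry for $s$ close to the threshold. A second result is a converse: given one Treves curve, almost every operator in a one parameter family fails to be $G^s$ microhypoelliptic for all $1<s<2$. Together they determine when the exponent $2$ is optimal for a class of operators losing one derivative. A third result shows that the restriction on $s$ is needed even if constancy of rank is the only hypothesis of \cite{BT} that is dropped.

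Our method is to apply the subelliptic estimate with an exponential weight. The condition that the weight must satisfy is the one singled out by Christ \cite{Ch2}, who also noted that a Treves curve obstructs it. The main point is to construct the weight, with polynomial bounds, from the mere absence of curves. We use a chain of ideals modelled on Kohn's algorithm \cite{Ko}, and an induction along the chain in the spirit of Catlin \cite{Ca}. The converse rests on subharmonicity in a coupling constant, a device used by Herman \cite{He} for Lyapunov exponents and by Fefferman, Shapiro and Weinstein \cite{FSW} for magnetic tunneling.

Section 2 contains the statements, and Sections 3--5 the proof of the first theorem. The other two theorems are proved in Sections 6 and 7. The hypotheses are verified for the standard classes of operators in an appendix.

\section{Hypotheses and Statement of Results}

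Let $\Gamma\subset T^*\R^n\setminus0$ be an open cone, with points $\rho=(x,\xi)$. Let $P$ be a classical analytic pseudodifferential operator of order $2$ in $\Gamma$. It may be a square system, provided its principal symbol $p$ is scalar. Put $a=\Re p$ and $\Sigma=\{a=0\}$. We assume:
\begin{description}
\item[(H$_1$)] $|\Im p|\le C_0a$ for some $C_0>0$.
\item[(H$_2$)] There are $0<\delta\le1/2$, $\delta<\delta'\le1$, and a vector $g$ of real analytic symbols homogeneous of degree $0$, such that
\[
\|Au\|_\delta^2+\|g(x,D)Au\|_{\delta'}^2\le C_A\bigl(\Re(PAu,Au)+C_A\|u\|^2\bigr),\qquad u\in\mathcal S,
\]
for every $A$ of order $0$ whose microsupport is a compactly based subcone of $\Gamma$. If $\delta<1/2$, then $p$ is real.
\end{description}
Set $S=\Sigma\cap\{g=0\}$. One may take $g=0$, and then (H$_2$) is the usual subelliptic estimate and $S=\Sigma$. A nonzero $g$ discards the part of $\Sigma$ where a better estimate holds.

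Define a symmetric matrix $Q(\rho)$ by
\[
Q[d\f]=\langle Q\,d\f,d\f\rangle=a''(H_\f,H_\f),\qquad H_\f=\f_\xi\partial_x-\f_x\partial_\xi .
\]
On $\Sigma$ it is nonnegative, and its range is the range of the Hamilton map of $a$.

\begin{definition}
A \emph{Treves curve} is a nonconstant analytic curve $\gamma$ in $\Sigma$ with $\dot\gamma\in\operatorname{Ran}Q(\gamma)$. A real smooth function on an open set $O\subset\Gamma$ is a \emph{first integral} if it is constant on each Treves curve contained in $S\cap O$.
\end{definition}

If $a$ is transversally elliptic on a manifold $\Sigma$, then $\operatorname{Ran}Q$ is the symplectic orthogonal of $T\Sigma$ and these are the curves of \cite{Tr}. For a sum of squares, $\operatorname{Ran}Q$ is spanned by the Hamilton fields of the symbols of the vector fields. Radial curves are allowed, and open sets need not be conic unless we say so.

\begin{theorem}\label{A}
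Assume (H$_1$) and (H$_2$). For each $\rho_0\in\Gamma$ there are a neighborhood $V$ of $\rho_0$ and $1<s_0<1/\delta$ with the following property. Let $s\ge s_0$ and $u\in\mathcal E'$. Let $W\Subset V$ be open, with $\overline W\cap WF_s(Pu)=\varnothing$, and let $\f_0$ be a first integral near $\overline W$. Then, with $\sup\varnothing=-\infty$,
\begin{equation}\label{max}
\sup_{W\cap WF_s(u)}\f_0\le\sup_{\partial W\cap WF_s(u)}\f_0 .
\end{equation}
In particular, $(WF_s(u)\setminus WF_s(Pu))\cap V$ lies in the closure of the union of the Treves curves contained in $S$.
\end{theorem}

The last assertion follows by taking $\f_0=-|\rho-\rho_1|^2$ on a small ball about a point $\rho_1$ outside that closure. We call $P$ \emph{$G^s$ microhypoelliptic} in a cone if $WF_s(u)\subset WF_s(Pu)$ there, for all $u\in\mathcal E'$.

\begin{corollary}\label{sq}
Let $P=-\sum_1^mX_j^2+X_0+c$, with real analytic vector fields $X_j$ and analytic $c$. Let $r\ge2$, and suppose that some bracket of $X_1,\dots,X_m$ of length at most $r$ is elliptic at $\rho_0$. Let $\Sigma_r$ be the common zero set of the symbols of their brackets of length less than $r$. If $\Sigma_r$ contains no Treves curve near $\rho_0$, there is $s_0<r$ such that $P$ is $G^s$ microhypoelliptic near $\rho_0$ for all $s\ge s_0$. This applies whenever $\Sigma_r$ is a locally finite union of symplectic manifolds.
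\end{corollary}

\begin{theorem}\label{B}
Let $P=P^*$ be scalar and satisfy (H$_1$) and (H$_2$). Every Treves curve contains an arc $\gamma$ with the following property. In a conic neighborhood of $\gamma$ there is an analytic operator $X=X^*$ of order $1$, whose principal symbol satisfies $q^2\le Ca$, such that for all $t>0$ outside a set of logarithmic capacity zero, $P+tX^2$ is not $G^s$ microhypoelliptic in any open cone meeting $\gamma$, for any $1<s<2$.
\end{theorem}

\begin{corollary}\label{iff}
Let $a\ge0$ be analytic and homogeneous of degree $2$ in $\Gamma$. Consider the scalar operators, defined in open subcones of $\Gamma$, which satisfy (H$_1$) and (H$_2$) with $\delta=1/2$ and have $C^{-1}a\le\Re p\le Ca$ for some $C$. The following are equivalent:

(i) The set $\{a=0\}$ contains no Treves curve.

(ii) Each of these operators is, near each point, $G^s$ microhypoelliptic for some $1<s<2$.
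\end{corollary}

Indeed comparable symbols have the same Treves curves, so (i) implies (ii) by Theorem \ref{A}. For the converse apply Theorem \ref{B} to $\frac12(a(x,D)+a(x,D)^*)+C|D|$, which satisfies (H$_2$) for large $C$ by the sharp G\aa rding inequality.

\begin{theorem}\label{C}
In the variables $(x_1,x_2,y,z,t)$, and in the cone where the dual variable of $t$ is positive, let
\[
P=D_y^2+y^2D_t^2+(D_{x_1}+x_2A)^2+(D_{x_2}-x_1A)^2,\qquad A=|x|^2D_t+D_z^2D_t^{-1}.
\]
Then $\Sigma$ is an analytic manifold without Treves curves, $p$ is transversally elliptic, and (H$_2$) holds with $\delta=1/2$. However, for $1\le s<6/5$, $P$ is not $G^s$ microhypoelliptic near $(0,dt)$.
\end{theorem}

\begin{remark}
Theorem \ref{A} applies with $\delta=1/2$ under the condition on the lower order terms used in \cite{BT}, for any analytic $p\ge0$. It also applies to the Kohn Laplacian; see the Appendix. If the rank is constant, take for $\f_0$ minus the sum of the squares of coordinates labelling the leaves. This recovers \cite[Theorem 2.1]{BT} for analytic operators and $s\ge s_0$.
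\end{remark}

\begin{remark}
The improvement can be arbitrarily small. The operators of \cite{ABM} have step $r$, a symplectic $\Sigma$, and optimal exponent given by $\frac1s=\frac1r+\frac{r-1}r\frac{p-1}{q-1}$, with arbitrary integers $q>p>r$. We do not determine the best $s_0$. We do not know whether the exceptional set in Theorem \ref{B} is empty, so we do not prove the conjecture of \cite{Tr} for each individual operator. For $r\ge3$ we do not prove a converse to Corollary \ref{sq}.
\end{remark}

\section{Technical Preliminaries}

\subsection{Cut-offs and constants}

Fix $1<\kappa_0<\kappa\le9/8$ and put $\kappa'=2\kappa-1\le5/4$. A \emph{cut-off} is a $G^{\kappa_0}$ function with values in $[0,1]$ and compact support in $T^*\R^n\setminus0$. We write $\chi\prec\chi'$ if $\chi'=1$ near $\supp\chi$.

The letters $N,L$ denote exponents which depend only on $P$, the data in (H$_2$), and $\rho_0$. The constants $C,c>0$ may depend on everything except the parameters $h,R,\e$. All of them may change from one occurrence to the next.

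\subsection{Pseudodifferential operators}

Let $\op(b)=b^w(x,hD)$, $0<h\le1$, and $e_\Xi(\rho)=e^{i\rho\cdot\Xi}$. The operators $\op(e_\Xi)$ are unitary, and
\begin{equation}\label{weyl}
\op(e_\Xi)\op(e_{\Xi'})=e^{ih\sigma(\Xi,\Xi')/2}\op(e_{\Xi+\Xi'}),\qquad|\sigma(\Xi,\Xi')|\le|\Xi||\Xi'|,
\end{equation}
where $\sigma$ is the symplectic form. For $b=\int e_\Xi\,d\hat b(\Xi)$ and $R\ge1$ put
\[
|b|_R=\int e^{|\Xi/R|^{1/\kappa}}\,d|\hat b|(\Xi).
\]
Then $\|\op(b)\|\le|b|_R$. This norm is submultiplicative, both for the pointwise product and for composition.

\begin{lemma}\label{sep}
If $\dist(\supp b_1,\supp b_2)\ge d_0>0$ and $hR^2\le1$, then
\[
\|\op(b_1)\op(b)\op(b_2)\|\le C|b_1|_R|b|_R|b_2|_R\exp\bigl(-c(hR^2)^{-1/\kappa'}\bigr).
\]
\end{lemma}

\begin{proof}
For $b=1$ expand the exponential in \eqref{weyl} to order $k$. The Taylor terms contribute nothing, since the supports are disjoint. The remainder is at most $(ChR^2k^{\kappa'})^k|b_1|_R|b_2|_R$, and we optimize $k$. In general it suffices to consider $b=e_\Xi$. Conjugation by $\op(e_\Xi)$ translates $b_2$ by a distance $h|\Xi|$. If $h|\Xi|\le d_0/2$ the first case applies. Otherwise $|e_\Xi|_R\ge\exp(c(hR)^{-1/\kappa})$ and the bound is trivial.
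\end{proof}

After a Gevrey microlocal cut-off (see \cite[Ch.~3]{Ro}) we may assume that the full symbol of $P$ is globally defined, compactly supported in $x$, and of class $G^{\kappa_0}$. This does not change $WF_s(Pu)$ near $\rho_0$ for $s>\kappa'$. Let $\zeta\in G_0^{\kappa_0}(\R^n\setminus0)$ equal $1$ near the $\xi$-projections of the supports of the cut-offs in use. Then
\[
B=h^2P\zeta(hD)=\op(\zeta p+hb_1),\qquad|\zeta p|_1+|b_1|_1\le C,
\]
since passing from left to Weyl symbols multiplies $\hat b$ by a unimodular factor $1+O(h|\Xi|^2)$.

\begin{lemma}\label{wf}
Let $u\in H^{-k}$, $u_h=\zeta(hD)u$, $s>\kappa'$, and let $\chi$ be a cut-off.

(i) $\op(\chi)(u-u_h)$ and $\op(\chi)(h^2Pu-Bu_h)$ are $O(e^{-ch^{-1/\kappa}})$ in $L^2$.

(ii) If $\supp\chi\cap WF_s(u)=\varnothing$, then $\|\op(\chi)u\|\le Ce^{-ch^{-1/s}}$. Conversely, this bound implies that $WF_s(u)$ misses the interior of $\{\chi=1\}$.
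\end{lemma}

\begin{proof}
On the Fourier side the kernels of $P$, of $\op(\chi)$ and of multiplication by $\psi\in G_0^{\kappa_0}(\R^n)$ are $O(\langle\xi\rangle^2e^{-|\xi-\eta|^{1/\kappa}})$. The terms in (i) involve a jump of frequency of size at least $c(h^{-1}+|\xi|)$, whence (i). By definition, $(x_0,\xi_0)\notin WF_s(u)$ means that $\widehat{\psi u}=O(e^{-c|\xi|^{1/s}})$ in a cone about $\xi_0$, for some $\psi$ equal to $1$ near $x_0$. Equivalently, $\|\zeta_1(hD)\psi u\|\le Ce^{-ch^{-1/s}}$ for some such $\psi$ and some $\zeta_1$ equal to $1$ near $\xi_0$. As in (i), we may replace $u$ by $u_h$ here. Now (ii) follows from Lemma \ref{sep} with $R=1$ and a partition of unity.
\end{proof}

We also use the $C^\infty$ semiclassical calculus \cite{Zw}, including the sharp G\aa rding inequality: if $b\ge0$, then $\op(b)\ge-Ch\|b\|_{C^N}$.

\subsection{Exponential weights}

From here through Section 5 let $R=h^{-\vartheta}$, with $h$ small. The number $\vartheta>0$ will be subject to finitely many smallness conditions, involving only $\delta$, $\delta'$ and the exponents $N$. A \emph{weight} is a real function $\f=\f_R$ such that
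\begin{equation}\label{wt}
\supp\hat\f\subset\{|\Xi|\le R\},\qquad\int d|\hat\f|\le M:=CR^{2n},\qquad|\partial^\alpha\f|\le C_\alpha R^{|\alpha|}.
\end{equation}
Let $\tau=h^{-1/s}$, where we assume $\tau\le h^{-\delta}R\le h^{-2/3}$, and put $\Psi=\tau\op(\f)$. This is a bounded self-adjoint operator. We call a quantity \emph{negligible} if it is $O(\exp(-h^{-3/4}))$.

\begin{lemma}\label{exp}
(i) If $\chi\prec\chi'$, then $\op(1-\chi')e^\Psi\op(\chi)$ is negligible.

(ii) If $\f\le\ell$ everywhere, then $\|e^\Psi\|\le e^{\tau(\ell+o(1))}$. If $\f\le\ell$ on a fixed neighborhood of $\supp\chi$, the same bound holds for $e^\Psi\op(\chi)$.

(iii) In operator norm,
\[
e^\Psi Be^{-\Psi}=B-i\tau h\op(H_\f(\zeta p))-\tfrac12\tau^2h^2\op(H_\f^2(\zeta p))+O\bigl(R^N(\tau h^2+\tau^3h^3)\bigr).
\]
\end{lemma}

\begin{proof}
The symbol of $e^\Psi$ has $|\cdot|_R$ norm at most $e^{C\tau M}$. For small $\vartheta$ we have $\tau M\ll h^{-3/4}\ll(hR^2)^{-1/\kappa'}$. So (i) follows from Lemma \ref{sep}.

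The first part of (ii) is G\aa rding's inequality. For the second, take $\chi\prec\chi'$ with $\f\le\ell$ on $\supp\chi'$, and let $\Psi'=\tau\op(\chi'\f+(1-\chi')\ell)$. G\aa rding's inequality bounds $e^{\Psi'}$ as required. The difference
\[
(e^\Psi-e^{\Psi'})\op(\chi)=\tau\int_0^1e^{(1-t)\Psi}\op\bigl((1-\chi')(\f-\ell)\bigr)e^{t\Psi'}\op(\chi)\,dt
\]
is negligible as in (i).

For (iii) put $\beta=\tau hMR^2$. By \eqref{weyl},
\[
\|\operatorname{ad}_\Psi^k\op(e_\Xi)\|\le\beta^k\prod_{j<k}(|\Xi|/R+j).
\]
Compare with the Taylor series of $(1-\beta)^{-|\Xi|/R}$. The terms with $k\ge3$ in $e^{\operatorname{ad}_\Psi}\op(e_\Xi)$ then have a sum bounded by $C\beta^3(1+|\Xi|)^3e^{2\beta|\Xi|}$. This sum is also trivially bounded by $e^{2\tau M}$. Use the first bound for $|\Xi|\le(4\tau M)^\kappa$. There $2\beta|\Xi|\le\frac12|\Xi|^{1/\kappa}$, because $\tau^\kappa h\le h^{1/4}$. Use the second bound for the other $\Xi$. On integrating against the Fourier transform of the symbol of $B$ we get $O(\beta^3+e^{-2\tau M})$. The terms $k=1,2$ are computed by expanding \eqref{weyl} to first order.
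\end{proof}

\section{The Localizing Functions}

\begin{proposition}\label{loc}
There are a closed ball $K\subset\Gamma$ centered at $\rho_0$ and $0<\omega\le1$ with the following property. Let $\f_0$ be a first integral on an open set $O\subset K$, and let $O_0\Subset O$ be open. Then for large $R$ there is a weight $\f$ such that $\f\to\f_0$ uniformly on $O_0$ as $R\to\infty$, and
\begin{equation}\label{small}
Q[d\f]\le CR^{-2\omega}\qquad\text{on }S\cap O_0 .
\end{equation}
\end{proposition}

Thus a small change of $\f_0$ makes it almost constant in \emph{all} directions of $\operatorname{Ran}Q$. If $\rho_0\notin S$, we take $K$ disjoint from $S$ and need only the final smoothing below. So let $\rho_0\in S$.

\subsection{A chain of ideals}

We define germs of analytic sets at $\rho_0$, starting from $S_0=S$. If $S_j\ne\varnothing$, let $I_j$ be the ideal of real analytic germs vanishing on $S_j$. Let $f_j$ be a vector of generators of $I_j$, with Jacobian matrix $f_j'$. Let $k_j\ge0$ be the largest order of a minor of $f_j'Q$ not belonging to $I_j$, the minor of order zero being $1$. Put
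\[
S_{j+1}=\{\rho\in S_j:\ \operatorname{rank}f_j'Q<k_j\}.
\]
The ideals increase strictly and the ring of germs is Noetherian, so $S_l=\varnothing$ for some $l$. Choose $K$ so small that near $K$ these relations hold, $S_j=\{f_j=0\}$, and the minors of order $k_j+1$ of $f_j'Q$ are analytic combinations of the components of $f_j$.

\begin{lemma}\label{curve}
Let $\rho\in K\cap S_j\setminus S_{j+1}$, and let $0\ne w\in\operatorname{Ran}Q(\rho)$ satisfy $f_j'(\rho)w=0$. Then $w$ is tangent at $\rho$ to a Treves curve in $S_j$.
\end{lemma}

\begin{proof}
Write $w=Q(\rho)\theta$, and choose a minor of $f_j'Q$ of order $k_j$ which is nonzero at $\rho$. By Cramer's rule, $\theta$ extends to an analytic covector field near $\rho$ annihilated by the corresponding $k_j$ rows. The other rows, applied to $\theta$, give combinations of minors of order $k_j+1$. Hence the vector field $Y=Q\theta$ satisfies $Yf_j=Ef_j$ for an analytic matrix $E$. Its integral curve through $\rho$ therefore stays in $S_j$.
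\end{proof}

Introduce the compact semianalytic sets
\[
\mathcal U_j=\{(\rho,w):\ \rho\in S_j\cap K,\ \langle w,\theta\rangle^2\le Q(\rho)[\theta]\ \text{for all }\theta\}.
\]
Their fibers are the images of the unit ball under $Q^{1/2}$. Let $\mathcal C\subset\mathcal U_0$ be the closure of
\[
\bigcup_j\{(\rho,w)\in\mathcal U_j\setminus\mathcal U_{j+1}:\ f_j'w=0\}.
\]
By Lemma \ref{curve}, $d\f_0(w)=0$ whenever $(\rho,w)\in\mathcal C$ and $\rho\in O$.

We recall the \L ojasiewicz inequality \cite[Theorem 6.4]{BiM}. If $F,G$ are continuous subanalytic functions on a compact subanalytic set, and $F$ vanishes wherever $G$ does, then $|F|\le C|G|^{1/L}$ for some $L\ge1$. It gives
\begin{align}
\dist\bigl((\rho,w),\mathcal C\cup\mathcal U_{j+1}\bigr)&\le C|f_j'w|^{1/L}&&\text{on }\mathcal U_j,\label{L1}\\
\dist(\rho,S_j\cap K)&\le C|f_j|^{1/L}&&\text{on }K.\label{L2}
\end{align}

\subsection{Proof of Proposition \ref{loc}}

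After shrinking $O$ we may suppose that $\f_0\in C^\infty(K)$. Choose open sets $O_0\Subset O_1\Subset\dots\Subset O_l=O$. Call a family of smooth functions, depending on a small $\e>0$, \emph{moderate} if each derivative is $O(\e^{-N_\alpha})$, with exponents independent of $\f_0$ and of the open sets. We prove by descending induction that there is a moderate $\f\in C^\infty(K)$ with $|\f-\f_0|\le C\e$ and
\begin{equation}\label{ind}
|d\f(w)|\le C\e\qquad\text{for }(\rho,w)\in\mathcal C\cup\mathcal U_j,\ \rho\in O_j .
\end{equation}
For $j=l$ take $\f=\f_0$. Suppose that $\f$ is given for $j+1$. Write $f=f_j$, and choose an open set $O'$ with $O_j\Subset O'\Subset O_{j+1}$.

By \eqref{L1}, for $(\rho,w)\in\mathcal U_j$ with $\rho\in O'$,
\begin{equation}\label{dual}
|d\f(w)|\le C\e+C\e^{-N}|f'w|^{1/L}\le C\e(1+\mu^{-1}|f'w|),\qquad\mu=\e^{(N+1)L}.
\end{equation}
(If the nearest point in \eqref{L1} does not lie over $O_{j+1}$, then $|f'w|\ge c$ and the bound is trivial.) Put
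\[
b=(\mu^2+f'Q\,{}^t\!f')^{-1}f'Q\,d\f,\qquad\psi=b\cdot f .
\]
Since $Q\ge0$ on $S_j$, the matrix being inverted is at least $\mu^2/2$ within distance $c\mu^2$ of $S_j\cap K$. So $\psi$ is moderate there.

At a point of $S_j\cap O'$ let $\theta=d\f-d\psi=d\f-{}^t\!f'b$, $w=Q\theta$ and $\alpha=Q[\theta]^{1/2}$. Then $f'w=\mu^2b$. If $\alpha\ne0$, then $(\rho,w/\alpha)\in\mathcal U_j$, and \eqref{dual} gives
\[
\alpha^2+\mu^2|b|^2=d\f(w)\le C\e(\alpha+\mu|b|).
\]
Thus $\alpha\le C\e$. The function $Q[d\f-d\psi]$ is moderate. So if $\eta$ is a sufficiently high power of $\e$, \eqref{L2} shows that $\psi$ is defined on $K\cap\{|f|\le\eta\}$ and that
\begin{equation}\label{near}
Q[d\f-d\psi]\le C\e^2\qquad\text{on }S\cap O_j\cap\{|f|\le\eta\}.
\end{equation}
By \eqref{near} and the induction hypothesis, $|d\psi(w)|\le C\e$ for the elements of $\mathcal C$ lying over this set.

Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and put
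\[
\tilde\f=\f-\chi(|f|^2/\eta^2)\;\e\eta\,\sin\frac{\psi}{\e\eta}.
\]
This family is moderate, and $|\tilde\f-\f|\le C\e\eta$. On $S_j$ we have $d\tilde\f=d\f-d\psi$, so \eqref{ind} holds on $\mathcal U_j$. On $\mathcal C$, over the support of the correction,
\[
|d\tilde\f(w)|\le|d\f(w)|+C|d\psi(w)|+C\eta^{-1}\e\eta\le C\e .
\]
This completes the induction.

For $j=0$, \eqref{ind} says that $Q[d\f]\le C\e^2$ on $S\cap O_0$. Multiply $\f$ by a fixed function in $C_0^\infty(O)$ equal to $1$ near $\overline{O}_0$. The product is bounded, and its $C^2$ norm is $O(\e^{-N})$. Put $R=\e^{-N-1}$, and convolve with $R^{2n}k(R\,\cdot)$. Here $k\in\mathcal S$ is real, has integral $1$, and has Fourier transform supported in the unit ball. The result satisfies \eqref{wt}, and the convolution changes the function by $O(\e)$ in $C^1$. This proves the proposition with $\omega=1/(N+1)$.\qed

\section{The a priori Estimate}

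Let $V$ be the interior of $K$, and put $m=h^{2-2\delta}$.

\subsection{The estimate with a weight}

\begin{proposition}\label{apr}
Let $O_0\Subset V$ be open, and let $\chi$ be a cut-off supported in $O_0$. There is $\e_1>0$ such that, if $\f$ is a weight with
\begin{equation}\label{cond}
\tau^2h^2Q[d\f]\le\e_1m\qquad\text{on }S\cap O_0,
\end{equation}
then for small $h$ and all $w\in L^2$,
\[
m\|e^\Psi\op(\chi)w\|\le C\|e^\Psi B\op(\chi)w\|+Ce^{-h^{-3/4}}\|w\|.
\]
\end{proposition}

\begin{proof}
Take $\chi\prec\chi_1\prec\chi_2$, supported in $O_0$. For $v\in L^2$ put $v_1=\op(\chi_1)v$ and $\mathcal E=\Re(Bv_1,v_1)$. Up to \eqref{coer}, inequalities between quadratic forms hold modulo $O(h^\infty)\|v\|^2$. We write $C_1$ for constants independent of $\f$, of $\e_1$ and of the number $\eta$ below.

Applied to $v_1$, (H$_2$) gives
\begin{equation}\label{basic}
m\|v_1\|^2+h^{2-2\delta'}\|\op(\chi_2g)v_1\|^2\le C_1\mathcal E .
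\end{equation}
Also $(\op(\chi_2^2a)v_1,v_1)\le\mathcal E+C_1h\|v_1\|^2$. Let $d=a+|g|^2$, whose zero set is $S$. It follows that
\begin{equation}\label{away}
m(\op(\chi_2^2d)v_1,v_1)\le C_1h^\nu\mathcal E,\qquad\nu=\min(1,2\delta'-2\delta).
\end{equation}

Put $B_\Psi=e^\Psi Be^{-\Psi}$. For small $\vartheta$ the remainder in Lemma \ref{exp}(iii) is $o(m)$. Hence $\|B_\Psi\|\le C$, and
\begin{gather*}
\Re(B_\Psi v_1,v_1)=\mathcal E+(\op(\chi_2^2e)v_1,v_1)+o(m)\|v_1\|^2,\\
e=\tau hH_\f\Im p-\tfrac12\tau^2h^2H_\f^2a .
\end{gather*}
We bound $e$ from below on $\supp\chi_2$.

Let $F=|H_\f^2a|+|p''(H_\f,H_\f)|$. On $S$ we have $dp=0$, and $F\le C_1Q[d\f]$ by (H$_1$). The Lipschitz constant of $F$ is $O(R^4)$. By the \L ojasiewicz inequality, $\dist(\rho,S\cap K)\le Cd^{1/L}$ on $K$. Since $\tau^2h^2\le mR^2$, \eqref{cond} yields
\begin{equation}\label{F}
\tau^2h^2F\le m(C_1\e_1+CR^6d^{1/L})\le m(2C_1\e_1+R^Nd).
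\end{equation}
(If $S\cap K$ is empty, then $d\ge c$ and this is trivial.)

The first term of $e$ occurs only when $m=h$. In that case apply Taylor's formula to the nonnegative functions $C_0a\pm\Im p$ at the points $\rho\pm\eta^{-1}\tau hH_\f(\rho)$, where $0<\eta<1$ is fixed. This gives
\[
\tau h|H_\f\Im p|\le C_1\eta a+C_1\eta^{-1}\tau^2h^2F+C(\tau hR)^3 .
\]
Put $\iota=1$ if $\delta=1/2$, and $\iota=0$ otherwise. We have shown that
\[
\chi_2^2\bigl(e+C_1\iota\eta a+C_1\eta^{-1}m(\e_1+R^Nd)\bigr)\ge0 .
\]
The error in the sharp G\aa rding inequality for this symbol is $(C_1\eta+o(1))h$ if $\iota=1$. It is $O(hmR^N)$ if $\iota=0$. In both cases \eqref{basic} and \eqref{away} give
\[
\Re(B_\Psi v_1,v_1)\ge\bigl(1-C_1\eta-C_1\eta^{-1}\e_1-CR^Nh^\nu-o(1)\bigr)\mathcal E .
\]
Take $N\vartheta<\nu$. Then choose $\eta$ small, and finally $\e_1$ small. We obtain
\begin{equation}\label{coer}
\Re(B_\Psi v_1,v_1)\ge cm\|v_1\|^2 .
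\end{equation}
Now let $v=e^\Psi\op(\chi)w$. By Lemma \ref{exp}(i), $\|v-v_1\|$ is a negligible multiple of $\|w\|$. The proposition follows from \eqref{coer} by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The end of the proof of Theorem \ref{A}}

The number $\vartheta$ is now fixed, independently of $u$, $W$ and $\f_0$. Set
\[
1/s_0=\delta+\vartheta\omega/2,
\]
so that $\tau\le h^{-\delta}R^{\omega/2}$ for $s\ge s_0$. After adding a constant to $\f_0$, it suffices to prove the following: if $\f_0<0$ on $\partial W\cap WF_s(u)$, and $\f_0(\rho_1)>0$ at some $\rho_1\in W$, then $\rho_1\notin WF_s(u)$.

Choose a small neighborhood $O_0$ of $\overline W$, disjoint from $WF_s(Pu)$. Choose a cut-off $\chi$ supported in $O_0$ and equal to $1$ near $\overline W$. If its support is close enough to $\overline W$, then $\f_0<0$ on the compact set
\[
E=WF_s(u)\cap\overline{\{0<\chi<1\}}.
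\]
Let $\chi_-$ be a cut-off equal to $1$ near $E$ and supported in $O_0\cap\{\f_0<0\}$. Put $f=B\op(\chi)u_h$, so that $\|f\|\le Ch^{-k}$ for some $k$. We claim that
\begin{equation}\label{rhs}
\|\op(1-\chi_-)f\|\le Ce^{-c_0\tau}.
\end{equation}
Indeed, $1-\chi_-$ is a sum of three functions. The first is supported outside $\supp\chi$, and Lemma \ref{sep} applies to it. The second is a cut-off supported in the interior of $\{\chi=1\}$, where $f$ may be replaced by $h^2Pu$. The third is a cut-off supported outside $WF_s(u)$. Lemmas \ref{sep} and \ref{wf} apply to these last two.

Use the weight $\e_0\f$, where $\f$ is given by Proposition \ref{loc} and $\e_0>0$ is a constant. By \eqref{small}, $\tau^2h^2Q[d\f]\le CmR^{-\omega}$ on $S\cap O_0$, so \eqref{cond} holds for small $h$. By Lemma \ref{exp}(ii), $e^\Psi\op(\chi_-)$ is bounded, and $\|e^\Psi\|\le e^{c_0\tau}$ if $\e_0$ is small. Hence \eqref{rhs} and Proposition \ref{apr} give
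\[
\|e^\Psi\op(\chi)u_h\|\le Ch^{-k-2}.
\]
Let $\chi_+\prec\chi$ equal $1$ near $\rho_1$ and be supported in $\{\f_0>0\}$. Apply Lemma \ref{exp}(ii) to the opposite weight and take adjoints. This gives $\|\op(\chi_+)e^{-\Psi}\|\le e^{-c\tau}$. Therefore $\|\op(\chi_+)u\|\le Ce^{-ch^{-1/s}}$, and $\rho_1\notin WF_s(u)$ by Lemma \ref{wf}.\qed

\section{Proof of Theorem \ref{B}}

We show that the inverse of $P+tX^2$ is not small along $\gamma$ when $t$ is slightly larger than the frequency. We then transfer this information to bounded $t$.

\subsection{The family of inverses}

On a subarc, $\dot\gamma\ne0$ and $a''(\gamma)$ has constant rank. So $\dot\gamma=Ja''(\gamma)Y$ with $Y$ analytic along the arc, where $J$ is defined by $H_a=J\,da$. We may assume either that the arc embeds in the cosphere bundle or that it lies in a ray. In the second case we take for $\gamma$ the whole ray $(x_1,e^y\xi_1)$, $y\in\R$, and choose $Y$ homogeneous on it.

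In both cases extend $Y$ to an analytic vector field in a conic neighborhood, lowering homogeneity by one, and put $q=Ya$. Then $q^2\le Ca$, since $a\ge0$. Also $\gamma$ is an integral curve of $H_q$. Let $X$ be the symmetric part of $q(x,D)$.

A countable union of sets of capacity zero has capacity zero. So it suffices to fix a point $\rho_1=\gamma(0)$, a small conic neighborhood $\Gamma'$ of it, and $1<s_1<s_2<2$. Let $Z$ be the set of $z>0$ for which $P+z^2X^2$ is $G^s$ microhypoelliptic in $\Gamma'$ for some $s\in(s_1,s_2)$. We show that $Z$ has capacity zero.

Take $\kappa'<s_1$, and use symmetric Gevrey realizations of $P$ and $X$. Replace $P$ by
\[
A^*PA+(1-A')^*\langle D\rangle^2(1-A')+C\zeta_0(D)^2 .
\]
Here $A,A'$ are Gevrey conic cut-offs in $\Gamma$, with $A'=1$ in $\Gamma'$ and $A=1$ near the microsupport of $A'$. The function $\zeta_0\in G_0^{\kappa_0}$ is real and equals $1$ on a large ball. This does not change $WF_s(Pu)\cap\Gamma'$. By (H$_2$) we now have $(Pu,u)\ge\|u\|^2$, if $C$ and the ball are large.

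For $\Re z>0$,
\[
\Re\bigl(z^{-1}(P+z^2X^2)u,u\bigr)=\Re z\,\bigl(|z|^{-2}(Pu,u)+\|Xu\|^2\bigr).
\]
Apply the Lax--Milgram theorem on the form domain of the Friedrichs extension of $P+X^2$. It gives a holomorphic inverse $G(z)$ of $P+z^2X^2$, self-adjoint for real $z$, with
\begin{equation}\label{res}
\|G(z)\|_{L^2\to L^2}\le|z|/\Re z .
\end{equation}

\subsection{An upper bound for $z\in Z$}

We choose a function $\theta\in C_0^\infty(\R)$ equal to $1$ near $0$, a cut-off $\chi_0$ supported in $\Gamma'$ and equal to $1$ near $\rho_1$, and a cut-off $\chi_1$ equal to $1$ near $\gamma(\supp\theta')$. We claim that, for $z\in Z$, one of countably many such choices satisfies
\begin{equation}\label{up}
\|\op(\chi_0)G(z)\op(\chi_1)\|\le Ce^{-h^{-1/s_2}},\qquad0<h\le1 .
\end{equation}

Let $\mathcal X\subset L^2$ be a continuously embedded Banach space whose elements have $WF_s$ disjoint from $\supp\chi_0$. Microhypoellipticity, Lemma \ref{wf} and Baire's theorem give uniform constants in
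\begin{equation}\label{baire}
\|\op(\chi_0)G(z)f\|\le Ce^{-ch^{-1/s}}\|f\|_{\mathcal X}.
\end{equation}

If $\gamma$ is not radial, take $\theta$ with small support. Take $\chi_0\prec\chi_0'$ and $\chi_1$ such that $\supp\chi_0'$ and $\supp\chi_1$ generate disjoint cones. Put
\[
\|f\|_{\mathcal X}=\|f\|+\sup_he^{h^{-1/s}}\|\op(\chi_0')f\| .
\]
Then $\op(\chi_1):L^2\to\mathcal X$ is bounded uniformly in $h$. To see this, use Lemma \ref{sep} when the two semiclassical parameters are comparable, and the kernel bound in Lemma \ref{wf} otherwise. This proves \eqref{up}.

If $\gamma$ is radial, take $\chi_0=1$ near $\gamma([-1,1])$ and $\|f\|_{\mathcal X}=\|e^{|D|^{1/s}}f\|$. By the kernel bound, $\op(\chi_0(x,e^T\xi)):L^2\to\mathcal X$ has norm at most $C\exp(C(e^Th)^{-1/s})$ when $e^Th\le1$. For a large integer $T$ this factor is absorbed by \eqref{baire}. On taking adjoints and rescaling $h$, we get the same decay with $-T$ in place of $T$. So \eqref{up} holds with
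\[
\chi_1=\chi_0(x,e^T\xi)+\chi_0(x,e^{-T}\xi).
\]
We take $\theta=1$ on $[-T,T]$, supported in $[-T-1,T+1]$.

\subsection{A lower bound for large $z$}

Fix $0<\e<1$ with $(1+\e)/2<1/s_2$, and put $z_h=h^{-(1+\e)/2}$. We show that, for each of the choices above and for small $h$,
\begin{equation}\label{low}
\|\op(\chi_0)G(z_h)\op(\chi_1)\|\ge ch^{5/2}.
\end{equation}

Take a cut-off $\chi$ equal to $1$ near the relevant part of $\gamma$, and put
\[
\mathsf P=\op(\chi)h^2P\op(\chi),\qquad\mathsf X=\op(\chi)hX\op(\chi),\qquad U(y)=e^{-iy\mathsf X/h}.
\]
Let $\mathcal S(\rho)$ be the class of phase space translates to $\rho$ of functions $h^{-n/4}b(x/\sqrt h)$, with $b$ bounded in $\mathcal S$. Let $w_0\in\mathcal S(\rho_1)$ be the normalized standard Gaussian.

By Egorov's theorem \cite[Ch.~11]{Zw}, $U(y)$ maps $\mathcal S(\rho_1)$ to $\mathcal S(\gamma(y))$. Moreover $\mathsf P(y)=U(-y)\mathsf PU(y)$ has symbol $a\circ\exp(yH_q)+O(h)$ near $\rho_1$. The leading term vanishes to second order at $\rho_1$, because $\gamma\subset\Sigma$. Thus $h^{-1}\mathsf P(y)$ preserves $\mathcal S(\rho_1)$.

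For $j\ge1$ define $w_j(y)$ by
\[
w_j''=h^{-1}\mathsf P(y)w_{j-1},\qquad w_j(0)=w_j'(0)=0,
\]
and set
\[
w(y)=\sum_{j\le3/\e}h^{j\e}w_j(y),\qquad v=\op(\chi)\int\theta(y)U(y)w(y)\,dy .
\]
Since $\mathsf X^2U=-h^2U''$, two integrations by parts give
\begin{gather*}
h^2(P+z_h^2X^2)v=f+O_{L^2}(h^3),\\
f=-h^{1-\e}\int U(y)(2\theta'w'+\theta''w)\,dy .
\end{gather*}
Here $\|f\|\le C$ and $f=\op(\chi_1)f+O(h^\infty)$.

Next, $(U(y)w(y),w_0)=O((1+|y|/\sqrt h)^{-2})$, because $|\gamma(y)-\rho_1|\ge c|y|$. Put $y=\sqrt h\,y'$. On the rescaled states, $\mathsf X/\sqrt h$ tends to the quantization of the linear form $dq(\rho_1)$. By Duhamel's formula the inner product therefore tends to $\exp(-|dq(\rho_1)|^2y'^2/4)$. Hence $(v,w_0)\sim c\sqrt h$.

By \eqref{res}, $v=h^{-2}G(z_h)\op(\chi_1)f+O(h)$. Since $w_0=\op(\chi_0)w_0+O(h^\infty)$, this proves \eqref{low}.

\subsection{The end of the proof}

Fix $\theta,\chi_0,\chi_1$ and an integer $k$. Let $Z_k$ be the compact set of $z\in[1/k,k]$ satisfying \eqref{up} with $C=k$. Countably many such sets cover $Z$.

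Suppose that $Z_k$ has positive capacity. Then its harmonic measure $\varpi$ in $\{\Re z>1/(2k)\}\setminus Z_k$ is positive. Harnack's inequality in the half plane $\Re z>k$ gives $\varpi(z)\ge c/z$ for large real $z$. The function
\[
\log\|z^{-1}\op(\chi_0)G(z)\op(\chi_1)\|
\]
is subharmonic. By \eqref{res} it is bounded above on $\Re z>1/(2k)$, uniformly in $h$. By the two constants theorem, its value at $z_h$ is at most
\[
C-c\,h^{(1+\e)/2-1/s_2}.
\]
This contradicts \eqref{low}. So every $Z_k$ has capacity zero.\qed

\section{Proof of Theorem \ref{C}}

Let $(\xi,\eta,\zeta,\lambda)$ be dual to $(x,y,z,t)$. The symbol $p$ is the sum of the squares of
\[
\eta,\qquad y\lambda,\qquad\xi_1+x_2A,\qquad\xi_2-x_1A,
\]
and these functions have independent differentials. Up to sign, their only nonzero Poisson brackets are $\lambda$, for the first pair, and $4|x|^2\lambda+2\zeta^2/\lambda$, for the second. So a nonzero combination of their Hamilton fields can be tangent to $\Sigma$ only where $x=0$, and it then has a nonzero $x$-component. Hence there is no Treves curve. The inequality $D_y^2+y^2D_t^2\ge D_t$ gives (H$_2$).

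For a large integer $k$ and $\nu\in\mathbb C$ near $-2$, put
\[
\e^2=\frac{\log k}k,\qquad\lambda=k\e^{-4},\qquad\zeta^2=\nu\lambda^2\e^2 .
\]
Then $|\zeta|=o(\lambda^{1/s})$ for $s<6/5$. Write $x_1+ix_2=\e e^{v+i\theta}$. The differential operator $D_t^2P$ annihilates $e^{i\lambda t+i\zeta z}e^{-\lambda y^2/2}e^{-ik\theta}f(v)$ provided that
\begin{equation}\label{ode}
k^{-2}f''=V_\nu f,\qquad V_\nu=b_\nu^2+\frac{e^{2v}}{\log k},\qquad b_\nu=1+\nu e^{2v}+e^{4v}.
\end{equation}
For $|\nu+2|\le c_0$ with $c_0$ small, and for $|v|\ge1$, we have $\Re V_\nu\ge c(1+e^{8v})$.

We claim that for large $k$ there is $\nu$ with $|\nu+2|<c_0$ for which \eqref{ode} has a nonzero solution of finite energy on $\R$. As is customary for such nonlinear eigenvalue problems (cf.\ \cite{Ch0}), we look for a zero of a Wronskian.

The Lax--Milgram theorem gives finite energy solutions $f_\pm$ on $\pm v\ge1$, with $f_\pm(\pm1)=1$, holomorphic in $\nu$. Their energies $\mp k^{-2}f_\pm'(\pm1)$ have modulus comparable to $1/k$, and are positive for real $\nu$. Continue the solutions to $\R$, and put
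\[
\Delta(\nu)=k^{-1}(f_-'f_+-f_-f_+').
\]
By Gronwall's inequality, $|\Delta|\le e^{Ck}$.

For real $\nu$ the function $Y=f_-'/(kf_-)$ satisfies $Y'/k=V_\nu-Y^2$, and $0\le Y\le C$ on $[-1,1]$. Multiply the equation by $Y-|b_\nu|$ and integrate by parts. As $k\to\infty$ we find
\[
\int_{-1}^1(Y-|b_\nu|)^2(Y+|b_\nu|)\,dv\to0 .
\]
Consequently
\[
k^{-1}\log\Delta(\nu)\to\int_{-1}^1|b_\nu|\,dv .
\]
The limit equals the affine function $\int_{-1}^1b_\nu\,dv$ for $\nu\ge-2$, and exceeds it for $\nu<-2$. So it is not analytic at $-2$. If $\Delta$ had no zero in the disc for infinitely many $k$, a subsequence of $k^{-1}\log|\Delta|$ would converge to a harmonic function, by Harnack's theorem. This contradiction proves the claim.

The resulting $f$ behaves like $e^{kv}$ at $-\infty$, so $F(x)=e^{-ik\theta}f$ is the solution regular at the origin. The real part of the energy identity gives
\[
\int_\R\bigl(k^{-2}|f'|^2+(1+e^{8v})|f|^2\bigr)dv\le C\int_{-1}^1|f|^2dv .
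\]
Normalize $\Phi=F(x)e^{-\lambda y^2/2}$ in $L^2(\R^3)$. Since $\e\to0$ and $k/\e=o(\lambda)$, we get
\begin{equation}\label{conc}
\|(|x|+|y|)\Phi\|+\lambda^{-1}\|\nabla\Phi\|\to0 .
\end{equation}

Choose a sequence of values of $k$ with $\lambda_{j+1}\ge4\lambda_j$, and put
\[
u=\sum_je^{-2|\zeta_j|}e^{i\lambda_jt+i\zeta_jz}\Phi_j(x,y).
\]
The series converges in $L^2_{\rm loc}(|z|<1)$, and $D_t^2Pu=0$. We may assume $1<s<6/5$. Let $\psi=\psi_1(x,y)\psi_2(z)\psi_3(t)\ge0$ be of class $G^{\kappa}$ with $\kappa<s$, have small support, and equal $1$ near $0$.

Restrict $\widehat{\psi u}$ to $\lambda=\lambda_j$, and take its $L^2$ norm over $|(\xi,\eta,\zeta)|\le c\lambda_j$. By \eqref{conc} and the Gevrey decay of $\hat\psi_2$, the $j$-th term contributes at least $ce^{-3|\zeta_j|}$. By the decay of $\hat\psi_3$, the other terms contribute $O(e^{-c\lambda_j^{1/\kappa}})$. Since $|\zeta_j|=o(\lambda_j^{1/s})$, we conclude that $(0,dt)\in WF_s(u)$.\qed

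\section{Appendix}

\noindent{\bf Loss of one derivative.} Let $p\ge0$, and assume $p^s+\operatorname{Tr}^+F_p\notin(-\infty,0]$ at $\rho_0\in\Sigma$, as in \cite{BT}. Here $p^s$ is the subprincipal symbol and $\operatorname{Tr}^+F_p$ is the positive trace of the Hamilton map. Choose $|\alpha|<\pi/2$ such that $\Re e^{i\alpha}(p^s+\operatorname{Tr}^+F_p)>0$ on $\Sigma$ near $\rho_0$. Melin's inequality \cite[Theorem 22.3.3]{Ho} then says that $e^{i\alpha}P$ satisfies (H$_2$) near $\rho_0$, with $\delta=1/2$ and $g=0$. Clearly it satisfies (H$_1$).

\medskip
\noindent{\bf The Kohn Laplacian.} On an analytic CR manifold of hypersurface type with an analytic metric, $\Box_b$ has a scalar nonnegative principal symbol. Its Treves curves project to nonconstant complex tangential curves whose velocity lies in the null space of the Levi form. If there are none, a subelliptic estimate with gain $\delta$ implies $G^s$ microhypoellipticity for some $s<1/\delta$. Under condition $Y(q)$ one has $\delta=1/2$ \cite{FK}, however degenerate the Levi form may be.

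\begin{proof}[Proof of Corollary \ref{sq}]
Cut off the vector fields outside a small neighborhood, and put $\mathcal N(u)=\sum_1^m\|X_ju\|+\|u\|$. Then $\mathcal N(u)^2\le C\Re(Pu,u)+C\|u\|^2$. For $A$ with microsupport near $\rho_0$, the estimate
\[
\|Au\|_{1/r}\le C(\mathcal N(Au)+\|u\|)
\]
is known \cite{RS,BCN}. Let $g$ consist of the real symbols of the brackets $X_I$, $|I|<r$, divided by $|\xi|$. Then $S=\Sigma_r$. To obtain (H$_2$) it remains to show that
\begin{equation}\label{br}
\|X_Iu\|_{\delta'-1}\le C(\mathcal N(u)+\|u\|_{1/r}),\qquad\delta'=\frac1r+\e,\quad2\e=\frac1{r-1}-\frac1r .
\end{equation}

Let $k=|I|$. An iterated commutator $\Phi_t$ of the flows $\exp(\pm tX_j)$ satisfies $\Phi_t(x)=x+t^kX_I(x)+O(t^{k+1})$ and $\|u\circ\Phi_t-u\|\le Ct\mathcal N(u)$. By Taylor's formula,
\[
t^k\|X_Iu\|\le C\bigl(t\mathcal N(u)+t^{k+1}\|u\|_1+t^{2k}\|u\|_2\bigr).
\]
Apply this to a dyadic piece $u_\lambda$, with $t^k=\lambda^{-1-\e}$. We get
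\[
\lambda^{\delta'-1}\|X_Iu_\lambda\|\le C\bigl(\mathcal N(u_\lambda)+\lambda^{1/r}\|u_\lambda\|\bigr),
\]
and summing the squares gives \eqref{br}. So Theorem \ref{A} applies.

Finally, suppose that $\Sigma_r$ is a locally finite union of symplectic manifolds. A Treves curve in $\Sigma_r$ would have a subarc in one of them, say $M$. Since $TM\subset\ker a''$, its tangent would lie both in $TM$ and in the symplectic orthogonal of $TM$. It would therefore vanish, which is impossible.
\end{proof}

\end{document}
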